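\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PACK}{\textsc{Pack}}

\title{Hierarchical Graph Partitioning Needs\\ Capacity Violation Linear in the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hierarchical graph partitioning, the $n$ vertices of a communication graph
are placed on the $k$ leaves of a tree of height $h$. The higher in the tree
the endpoints of an edge are separated, the more the edge costs. The best known
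algorithm, due to R\"acke and Stotz, approximates the cost within $O(\log n)$,
but overloads leaves by a factor of $(1+\eps)h$. It has been open whether the
overload can be made independent of $h$.

We show that it cannot. Unless $\mathrm{P}=\mathrm{NP}$, for every fixed $h$,
any polynomial-time algorithm with ratio $2^{\poly(n)}$ must overload leaves by
a factor of at least $\lfloor h/2\rfloor+1$, even if the graph is a path. For
unbounded heights, a factor of $(\log k)^{1/3-\delta}$ is necessary unless NP
has quasi-polynomial algorithms. We also give an $O(\log n)$-approximation with
overload $h-1+\eps$ for every fixed $h\ge3$. This determines the optimal
overload for all $h\le4$. The overload drops to $1+\eps$ if every internal node
may use an $\eps$ fraction of spare children.
\end{abstract}

\section{Introduction}

Balanced graph partitioning is the standard model for distributing
communicating processes over identical machines. Its approximability rests on a
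trade-off. If the capacities of the machines must be met exactly, no finite
approximation ratio is possible. If they may be exceeded by a factor of
$1+\eps$, a logarithmic ratio is possible.

Machines, however, are usually organized in a hierarchy, and communication gets
more expensive with each level it has to climb. \emph{Hierarchical graph
partitioning} captures this. A logarithmic ratio is still achievable, but the
known algorithms pay for it with one additional unit of load per level. This
paper shows that a loss of this kind is unavoidable: every two levels force one
additional unit of load on any efficient algorithm.

\subsection{The Model}

A \emph{hierarchy} $H$ of height $h$ is a rooted tree, given explicitly. Its
root is at level $0$, its leaves are at level $h$, and each node at level $j-1$
has $\Delta_j\ge2$ children. There are $s_j=\Delta_{j+1}\cdots\Delta_h$ leaves
below a level-$j$ node, and $k=s_0$ leaves in total. We speak of \emph{nodes} of
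the hierarchy and \emph{vertices} of the graph. We write $[m]=\{1,\dots,m\}$.

An instance of \emph{Hierarchical Graph Partitioning} (HGP) consists of $H$,
multipliers $c_1\ge\dots\ge c_h\ge0$, and an $n$-vertex graph $G=(V,E)$ with
edge weights $w\ge0$ and vertex demands in $(0,1]$. A \emph{placement} $\varphi$
maps vertices to leaves. An edge $uv$ costs $w(uv)\cdot c_j$, where $j$ is the
first level at which the ancestors of $\varphi(u)$ and $\varphi(v)$ differ. It
costs nothing if $\varphi(u)=\varphi(v)$. The \emph{load} of $\varphi$ is the
maximum total demand on a leaf. Let $\OPT$ be the minimum cost of a placement of
load at most $1$.

An \emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that,
whenever a placement of load at most $1$ exists, returns a placement of cost at
most $\alpha\cdot\OPT$ and load at most $\beta$. We call $\beta$ its
\emph{violation}.

A \emph{nest} is a sequence of partitions $\N_0=\{V\},\N_1,\dots,\N_h$ of $V$,
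each refining the previous one. The members of $\N_j$ are its
\emph{$j$-blocks}. A placement \emph{respects} the nest if it puts every
$j$-block below a single level-$j$ node. In the \emph{cost of a nest}, an edge
$uv$ pays $w(uv)\cdot c_j$ for the first level $j$ at which $u$ and $v$ lie in
different blocks, and nothing if there is no such level. Since the multipliers
are non-increasing, a placement costs at most as much as any nest it respects.

\subsection{Our Contributions}

We determine the violation needed for HGP up to a factor of two for every fixed
height, and exactly for heights up to four.

\begin{description}
\item[Lower Bounds:] Unless $\mathrm{P}=\mathrm{NP}$, there is no
$(2^{\poly(n)},\beta)$-approximation for height $h$ with
$\beta<\lfloor h/2\rfloor+1$ (Theorem~\ref{thm:lower}). Hence the violation
$(1+\eps)h$ of R\"acke and Stotz~\cite{RS16} is asymptotically optimal. For
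unbounded heights we rule out violation $(\log k)^{1/3-\delta}$, assuming that
NP has no quasi-polynomial algorithms (Theorem~\ref{thm:polylog}). Both bounds
hold for paths with unit demands. To our knowledge, no lower bound larger than
$1$ was known.

\item[Algorithm for the Given Hierarchy:] For every fixed $h\ge3$ and $\eps>0$,
we give an $(O(\log n),\,h-1+\eps)$-approximation (Theorem~\ref{thm:upper}).
Consequently, the optimal violations for $h=1,2,3,4$ are $1,2,2,3$. For
$h\ge5$, a gap between $\lfloor h/2\rfloor+1$ and $h-1$ remains.

\item[Algorithm with Spare Nodes:] For fixed $h$, load $1+\eps$ is achievable at
cost $O(\log n)\cdot\OPT$ if the algorithm may raise each degree $\Delta_j$ with
$j\ge2$ to $\lfloor(1+\eps)\Delta_j\rfloor$ (Theorem~\ref{thm:spare}). In
particular, violation $1+\eps$ is achievable in $H$ itself if
$\Delta_2,\dots,\Delta_h$ are bounded by a constant.
\end{description}

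\subsection{A Practical Motivation}

In high-performance computing, HGP is known as hierarchical process
mapping~\cite{FGMTS20,SW25}. The leaves are cores, and the internal nodes are
processors, servers and racks. Practical solvers are asked to keep the imbalance
small, which is far from what the known worst-case guarantees offer. Our results
show that, already for two levels, this difference cannot be removed in general.
They also identify the resource that helps: a small fraction of spare machines
on every level achieves what a moderate overload of the existing machines
cannot.

\section{Related Work}

For $h=1$, HGP is the $k$-balanced partitioning problem. With violation $2$, it
can be approximated within $O(\log n)$~\cite{ENRS99} and within
$O(\sqrt{\log n\log k})$~\cite{KNS09}. Andreev and R\"acke~\cite{AR06} gave the
first polylogarithmic ratio with violation $1+\eps$. They also showed, by a
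reduction from 3-Partition, that violation $1$ admits no finite ratio. Feldmann
and Foschini~\cite{FF15} achieved ratio $O(\log n)$ with violation $1+\eps$, by
running a dynamic program on R\"acke's decomposition trees~\cite{Rac08}.
Constant violation also suffices when the machines have different
capacities~\cite{KNST14}.

HGP was introduced by Hajiaghayi, Johnson, Khani and Saha~\cite{HJKS14}, who
gave an $(O(\log n),(1+\eps)(h+1))$-approximation for constant $h$. R\"acke and
Stotz~\cite{RS16} lowered the violation to $(1+\eps)h$ and obtained polynomial
running time for every $h$. These two papers are the closest to ours. Our
algorithm shares its outline, a dynamic program on decomposition trees followed
by a packing step, with~\cite{FF15,HJKS14}. Its treatment of big and small
blocks extends the rounding of Hochbaum and Shmoys~\cite{HS87} to several
levels.

Hardness results are known for related problems. Andrews et al.~\cite{AHKM11}
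showed that capacitated metric labeling needs polylogarithmic violation. That
problem has assignment costs that can forbid a vertex to use a given machine,
whereas in HGP all leaves are interchangeable. Dutta et al.~\cite{DKPS12} proved
hardness of minimizing link congestion in tree networks, and Papp et
al.~\cite{PAY22} studied hierarchical hypergraph partitioning with a constant
number of leaves.

Our lower bound is based on a promise version of bin packing. It differs from
the recent additive hardness of bin packing~\cite{OAI26}: there the algorithm
gets extra bins, while here the items are replicated and the bins are enlarged.
The first stage of our reduction is a standard translation of Label Cover into
linear equations, in the manner of Arora et al.~\cite{ABSS97}. The encoding of
set systems by numbers goes back to Garey and Johnson~\cite{GJ79}. The new part
is an encoding that remains sound when many bins are merged.

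\section{A Simple Lower Bound}
\label{sec:simple}

We first treat two levels. The following lemma, which we use for all heights,
shows that edge weights can force an algorithm to respect a given nest.

\begin{lemma}
\label{lem:path}
Suppose that HGP on paths has a $(2^{\poly(n)},\beta)$-approximation for a class
of hierarchies. Given a hierarchy from this class, vertices with demands, and a
nest, we can distinguish the following cases in polynomial time:
\begin{enumerate}
\item some placement of load at most $1$ respects the nest;
\item every placement that respects the nest has load greater than $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the ratio be at most $\alpha=2^{n^c}$, and set $M=\alpha n$ and
$c_j=M^{h-j}$. Order the vertices so that all blocks are intervals, and join
consecutive vertices by edges. The \emph{depth} of an edge is the largest $j$
such that its endpoints share a $j$-block. An edge of depth $j$ gets weight
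$M^j$. All these numbers have polynomially many bits.

If a placement respects the nest, an edge of depth $j<h$ costs at most
$M^jc_{j+1}=M^{h-1}$, and an edge of depth $h$ is free. The total is less than
$nM^{h-1}=M^h/\alpha$. If a placement does not respect the nest, then for some
$j$ an edge of depth at least $j$ has its endpoints below different level-$j$
nodes. This edge costs at least $M^jc_j=M^h$.

Thus, in the first case the algorithm returns a placement of load at most
$\beta$ that respects the nest. In the second case no such placement exists.
\end{proof}

\begin{theorem}
\label{thm:two}
Unless $\mathrm{P}=\mathrm{NP}$, there is no
$(2^{\poly(n)},\beta)$-approximation with $\beta<2$ for $h=2$.
\end{theorem}

\begin{proof}
Consider items of positive integer sizes $z_1,\dots,z_\ell$ with total size
$mB$. Deciding whether they fit into $m$ bins of capacity $B$ is strongly
NP-hard~\cite{GJ79}. Take $(\Delta_1,\Delta_2)=(m,B)$. For each item $i$, create
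a $1$-block of $z_i$ vertices of demand $1$, and let the $2$-blocks be
singletons. A packing of the items gives a respecting placement of load $1$. If
there is no packing, every respecting placement puts more than $B$ vertices
below some level-$1$ node, and hence two vertices on some leaf.
Lemma~\ref{lem:path} completes the proof.
\end{proof}

\section{A Lower Bound for All Heights}
\label{sec:lower}

To iterate the argument above, we replace each vertex by a copy of the whole
nest. An overloaded level-$2$ node then holds two copies, and we would like to
force three copies into a level-$4$ node. Ordinary NP-hardness is too weak for
this. For instance, if $m=2$, two copies of any list of items can be split
evenly.

An \emph{$r$-fold packing} is a packing of $r$ copies of every item into $m$
bins of capacity $rB$. For a given $R\ge1$, we turn a 3-CNF formula $\Phi$ of
size $N$ into a list of items. If $\Phi$ is satisfiable, the items have a
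$1$-fold packing. Otherwise, they have no $r$-fold packing for any $r\in[R]$.

\subsection{Reduction Definition}

The reduction has four stages. It produces a system of equations, a set system,
a list of items, and finally a nest.

\subsubsection{Stage 1: Equations}

A \emph{Label Cover} instance consists of a bipartite graph, an alphabet
$\Sigma$ with $|\Sigma|\ge2$, and a map $\psi_{uv}\colon\Sigma\to\Sigma$ for each
edge $uv$, where $u$ is on the left side. A labeling of the vertices
\emph{satisfies} $uv$ if $\psi_{uv}$ maps the label of $u$ to the label of $v$.
We use the following consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]
\label{thm:lc}
In deterministic time $N^{O(\log 2R)}$, one can map $\Phi$ to a Label Cover
instance with the following properties. If $\Phi$ is satisfiable, some labeling
satisfies all edges. Otherwise, every labeling satisfies less than a $1/R$
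fraction of the edges.
\end{theorem}

We identify an \emph{equation} with a non-empty set of variables. An
\emph{$r$-fold solution} of a system assigns non-negative integers to the
variables so that the values in every equation sum to $r$.

Create a variable $(u,\tau)$ for each vertex $u$ and label $\tau$. For each
vertex $u$, add the equation $\{(u,\tau):\tau\in\Sigma\}$. For each edge $uv$
and label $\tau$, add the equation
\begin{equation}
\label{eq:edge}
\{(u,\tau'):\psi_{uv}(\tau')=\tau\}\;\cup\;\{(v,\tau'):\tau'\ne\tau\}.
\end{equation}
Then apply two rules, in this order. Each application uses new variables $b$ and
$b'$.
\begin{enumerate}
\item While an equation has more than three variables, replace two of them, $a$
and $a'$, by $b$. Add the equations $\{a,a',b'\}$ and $\{b,b'\}$.
\item While a variable $a$ occurs in more than three equations, replace it by
$b$ in two of them. Add the equations $\{a,b'\}$ and $\{b,b'\}$.
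\end{enumerate}
Let $Q$ be the resulting system. Each equation of $Q$ has at most three
variables, and each variable occurs in at least one and at most three equations.

\subsubsection{Stage 2: Sets}

Let $\rho=3R+2$ and $K=3(\rho+2)$, so that $RK=\rho^2-4$. For each variable $a$
we define sets $S_{a,0},S_{a,1},\dots,S_{a,\rho}$ over a ground set $U$. Each
equation $q\in Q$ contributes the following elements to $U$.
\begin{itemize}
\item The element $e_q$ belongs to $S_{b,0}$ for all $b\in q$.
\item For $a\in q$ and $j\in[\rho]$, the element $f_{q,a,j}$ belongs to
$S_{a,0}$, and to $S_{b,j}$ for all $b\in q\setminus\{a\}$.
\item For $i,j\in[\rho]$, the element $g_{q,j,i}$ belongs to $S_{b,j}$ for all
$b\in q$.
\end{itemize}
An equation containing $a$ contributes $\rho+1$ elements to $S_{a,0}$, and at
most $\rho+2$ elements to $S_{a,j}$ for $j\ge1$. Hence every set is non-empty
and has at most $K$ elements.

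\subsubsection{Stage 3: Items}

Call a vector $y\in\mathbb{Z}_{\ge0}^U$ \emph{short} if its entries sum to at
most $RK$. There are at most $(|U|+1)^{RK}$ short vectors. Choose a prime $p$
with
\[
(|U|+1)^{RK+1}<p\le2\,(|U|+1)^{RK+1}.
\]
In particular, $p>3RK$. Let $W\subseteq\F_p^U$ be the span of the indicator
vectors of the sets $S_{a,j}$. We regard integer vectors as members of $\F_p^U$
by reducing them modulo $p$.

\begin{lemma}
\label{lem:hash}
In time polynomial in $p$, we can find $\theta\in\F_p^U$ that is orthogonal to
$W$ and is not orthogonal to any short vector outside $W$.
\end{lemma}

\begin{proof}
Let $\omega_0,\omega_1,\dots$ be a basis of $W^\perp$, and let
$\theta(t)=\sum_i t^i\omega_i$ for $t\in\F_p$. If $y\notin W$, then
$\langle\theta(t),y\rangle$ is a non-zero polynomial in $t$ of degree less than
$|U|$. The polynomials of all short vectors outside $W$ have fewer than $p$
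roots in total. We find a value of $t$ that is not a root by exhaustive search.
\end{proof}

Represent the entries of $\theta$ by integers from $0$ to $p-1$, and set
\[
L=RK+1,\qquad B=pK(L+1),\qquad m=|U|.
\]
Each element $e\in U$ gives a \emph{main item} of size $pL+\theta(e)$. The main
items have total size at most $mB$. If this total is not divisible by $p$, the
reduction stops and declares $\Phi$ unsatisfiable. Otherwise, it adds
\emph{filler items} of size $p$ until the total size is exactly $mB$. Let
$z_1,\dots,z_\ell$ be the sizes of all items.

\subsubsection{Stage 4: The Nest}

The hierarchy has height $2R$ and degrees $(m,B,m,B,\dots,m,B)$. All demands are
$1$. We define \emph{$t$-units} for $t=R,R-1,\dots,0$. An $R$-unit is a
$2R$-block with a single vertex. For $t<R$, a $t$-unit is a $2t$-block made of
$\ell$ blocks of level $2t+1$, the $i$-th of which consists of $z_i$ disjoint
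$(t+1)$-units. The nest is a single $0$-unit.

We have $|U|=N^{O(\log2R)}$ and $RK=O(R^2)$. Therefore
\begin{equation}
\label{eq:size}
n=k=(mB)^R\le N^{O(R^3\log2R)},
\end{equation}
and the running time of the reduction obeys a bound of the same form.

\subsection{Analysis: Overview}

If $\Phi$ is satisfiable, a solution of $Q$ selects sets that partition $U$, and
each selected set goes into its own bin.

The other direction needs more care. A bin of an $r$-fold packing has room for
$r$ sets, and its content need not be a union of sets. The choice of $\theta$
only guarantees that the content is a linear combination of sets modulo $p$.
This combination may have negative coefficients and may involve all variables.
However, a bin is too small to contain an element $g_{q,j,i}$ for every pair
$(j,i)$. So for some $j$, the coefficients of the sets $S_{a,j}$ cancel in every
equation. Relative to this $j$, the elements $f_{q,a,j}$ reveal non-negative
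values of the variables. Summing these values over all bins yields an $r$-fold
solution of $Q$.

\subsection{Analysis: Equations and Packings}

\begin{lemma}
\label{lem:equations}
If $\Phi$ is satisfiable, then $Q$ has a $1$-fold solution. Otherwise, $Q$ has
no $r$-fold solution for any $r\in[R]$.
\end{lemma}

\begin{proof}
The two rules of Stage~1 preserve the existence of an $r$-fold solution $x$ in
both directions. Indeed, the added equations force $x(b)=x(a)+x(a')$ in the
first rule, and $x(b)=x(a)$ in the second. Conversely, in a solution of the old
system this value is at most $r$, so we can set $x(b')=r-x(b)$. It therefore
suffices to consider the initial system.

The indicator vector of a labeling that satisfies all edges is a $1$-fold
solution. Now let $x$ be an $r$-fold solution with $r\le R$. Give each vertex
$u$, independently, the label $\tau$ with probability $x(u,\tau)/r$. Comparing
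\eqref{eq:edge} with the equation of $v$ shows that
\[
\sum_{\tau':\,\psi_{uv}(\tau')=\tau}x(u,\tau')=x(v,\tau).
\]
Hence the edge $uv$ is satisfied with probability $\sum_\tau(x(v,\tau)/r)^2$.
This is at least $1/r$, because at most $r$ terms are non-zero. By
Theorem~\ref{thm:lc}, $\Phi$ is satisfiable.
\end{proof}

\begin{lemma}
\label{lem:yes}
If $\Phi$ is satisfiable, then the reduction does not stop in Stage~3, and the
items have a $1$-fold packing.
\end{lemma}

\begin{proof}
Let $x$ be a $1$-fold solution of $Q$. Select all sets $S_{a,j}$ with $x(a)=1$.
An element contributed by an equation $q$ lies in exactly one set of each
variable of $q$, and in no other set. So the selected sets partition $U$, and
there are at most $m$ of them.

The main items of a selected set have total size at most $K(pL+p)=B$. This total
is divisible by $p$, because $\theta$ is orthogonal to $W$. In particular, the
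reduction does not stop. Put each selected set into its own bin. The free space
in every bin is divisible by $p$, so the filler items complete the packing.
\end{proof}

\begin{lemma}
\label{lem:decode}
For every short vector $y\in W$, there are non-negative integers $x(a)$ such
that $\sum_{a\in q}x(a)=y(e_q)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Write $y\equiv\sum_{a,j}\xi_{a,j}\mathbf{1}_{S_{a,j}}\pmod p$. Then
$y(g_{q,j,i})\equiv\sum_{b\in q}\xi_{b,j}$ for all $q$ and all $i,j\in[\rho]$.
Suppose that for each $j\in[\rho]$ this sum is non-zero for some $q$. Then $y$
has at least $\rho^2>RK$ non-zero entries, which is impossible. Hence we may fix
$j\in[\rho]$ such that
\begin{equation}
\label{eq:cancel}
\sum_{b\in q}\xi_{b,j}\equiv0\qquad\text{for all }q\in Q.
\end{equation}
For each variable $a$, pick an equation $q'$ containing $a$, and set
$x(a)=y(f_{q',a,j})$. This is an integer between $0$ and $RK$. By
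\eqref{eq:cancel},
\[
x(a)\equiv\xi_{a,0}+\sum_{b\in q'\setminus\{a\}}\xi_{b,j}
\equiv\xi_{a,0}-\xi_{a,j}.
\]
Using \eqref{eq:cancel} again, we get
$\sum_{a\in q}x(a)\equiv\sum_{a\in q}\xi_{a,0}\equiv y(e_q)$ for every $q$. Both
ends of this congruence lie between $0$ and $3RK<p$, so they are equal.
\end{proof}

\begin{lemma}
\label{lem:no}
If the items have an $r$-fold packing for some $r\in[R]$, then $\Phi$ is
satisfiable.
\end{lemma}

\begin{proof}
The total size is $rmB$, so every bin is filled to exactly $rB$. Fix a bin, and
let $y(e)$ be the number of copies of the main item $e$ in it. Main items have
size at least $pL$, and hence
\[
\sum_{e\in U}y(e)\le\frac{rB}{pL}=rK\Bigl(1+\frac1L\Bigr)<RK+1.
\]
So $y$ is short. Reducing the total size of the bin modulo $p$ gives
$\langle\theta,y\rangle\equiv0$, and thus $y\in W$ by Lemma~\ref{lem:hash}.

Apply Lemma~\ref{lem:decode} to every bin and add up the resulting assignments.
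The bins contain exactly $r$ copies of each $e_q$, so the sum is an $r$-fold
solution of $Q$. By Lemma~\ref{lem:equations}, $\Phi$ is satisfiable.
\end{proof}

\subsection{Analysis: Capacity Violation}

\begin{lemma}
\label{lem:nest}
If $\Phi$ is satisfiable, some placement of load $1$ respects the nest.
Otherwise, every placement that respects the nest has load at least $R+1$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is satisfiable. We place exactly one $t$-unit below each
level-$2t$ node, for $t=0,\dots,R$. Given a node and its $t$-unit, distribute
the $(2t+1)$-blocks of the unit among the $m$ children according to the packing
of Lemma~\ref{lem:yes}. Each child receives exactly $B$ of the $(t+1)$-units,
and passes one to each of its $B$ children.

Suppose that $\Phi$ is unsatisfiable, and fix a respecting placement. We show by
induction on $t$ that some level-$2t$ node has at least $t+1$ of the $t$-units
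below it. For $t=0$ this is the root. Take such a node for some $t<R$, and take
$r=t+1\le R$ of its $t$-units. Their $(2t+1)$-blocks correspond to $r$ copies of
every item, and they are distributed among $m$ children. By Lemma~\ref{lem:no},
some child receives more than $rB$ of the $(t+1)$-units. One of its $B$ children
then receives at least $r+1$ of them. For $t=R$ we obtain a leaf with at least
$R+1$ vertices.
\end{proof}

\begin{theorem}
\label{thm:lower}
Fix $h\ge2$ and $\beta<\lfloor h/2\rfloor+1$. Unless $\mathrm{P}=\mathrm{NP}$,
HGP with height $h$ has no $(2^{\poly(n)},\beta)$-approximation, even for paths
with unit demands.
\end{theorem}

\begin{proof}
Let $R=\lfloor h/2\rfloor$. By \eqref{eq:size}, the reduction takes polynomial
time. If $h$ is odd, join two copies of the hierarchy under a new root, and use
two $0$-units as the $1$-blocks. Lemma~\ref{lem:nest} remains valid, with the
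induction starting at a level-$1$ node that receives one of these units. By
Lemma~\ref{lem:path}, the approximation would decide whether $\Phi$ is
satisfiable.
\end{proof}

\begin{theorem}
\label{thm:polylog}
Fix $\delta\in(0,1/3)$. Unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\poly(\log n)})$, HGP has no
$(2^{\poly(n)},(\log k)^{1/3-\delta})$-approximation, even for paths with unit
demands.
\end{theorem}

\begin{proof}
Let $t=\lceil1/\delta\rceil$ and $R=\lceil(\log N)^t\rceil$. The reduction takes
time $2^{\poly(\log N)}$. By \eqref{eq:size}, we have $\log k\le R^{3+2/t}$ for
large $N$, and therefore $(\log k)^{1/3-\delta}\le R$. Lemmas~\ref{lem:path}
and~\ref{lem:nest} now decide satisfiability in quasi-polynomial time.
\end{proof}

Large demands are not the source of this hardness. The proofs also work if each
vertex is replaced by an $h$-block of $s$ vertices of demand $1/s$, for any
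fixed $s$.

\section{Algorithm \PACK}
\label{sec:algorithm}

In this section, $h$ and $\eps\in(0,1/2]$ are constants, and
$\eta=\eps/(3h^2)$. The algorithm first computes a cheap nest and then a
placement that respects it. Unlike a nest that only obeys a volume bound on each
level, our nest also records how the volume of a block is divided further down.

\subsection{Algorithm Definition}

We round all demands down to multiples of $1/\lceil n/\eps\rceil$. This does not
increase $\OPT$, and undoing it adds at most $\eps$ to the load. Next, we reduce
to trees.

\begin{theorem}[R\"acke~\cite{Rac08}]
In polynomial time one can compute trees $T_i$ with $V\subseteq V(T_i)$ and edge
weights $w_i$, maps $\mu_i\colon V(T_i)\to V$ that are the identity on $V$, and
convex multipliers $\lambda_i$, such that the following holds.
\begin{enumerate}
\item For each $i$, flows of value $w(uv)$ between the endpoints of all edges
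$uv\in E$ can be routed simultaneously in $T_i$ with congestion $1$.
\item Flows of value $\lambda_iw_i(xy)$ between $\mu_i(x)$ and $\mu_i(y)$, for
all $i$ and all edges $xy$ of $T_i$, can be routed simultaneously in $G$ with
congestion $O(\log n)$.
\end{enumerate}
\end{theorem}

Give the additional vertices demand $0$. The multiplier paid by a pair of leaves
satisfies the triangle inequality. So by the first property, a placement of
$T_i$ costs no more on $G$ than on $T_i$. By the second property, if $\varphi$
is optimal for $G$, then for some $i$ the placement $\varphi\circ\mu_i$ costs
$O(\log n)\cdot\OPT$ on $T_i$. It thus suffices to find, for each tree, a
placement that costs no more than the optimum for that tree.

From now on, $G$ is a tree. Fix an optimal placement $\varphi^*$. Let $\N^*$ be
the nest whose $j$-blocks are the connected components of the vertex sets placed
below the level-$j$ nodes. It costs $\OPT$, and $\varphi^*$ respects it.

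\subsubsection{Types and Patterns}

The \emph{volume} $\vol(\cdot)$ of a set is its total demand. We ignore blocks
of volume $0$; such a block can be put on any leaf below the node that receives
its parent block. We only consider nests in which every $j$-block has volume at
most $s_j$. The \emph{size} of a $j$-block $X$ is $\vol(X)/s_j$. A
\emph{$j$-collection} is a set of $j$-blocks of one nest.

Starting with $\eps_h=\eps$, we define a finite set $\T_j$ of \emph{types} for
$j=h,h-1,\dots,1$ as follows.
\begin{itemize}
\item The \emph{profile} $\sigma(\A)$ of an $h$-collection $\A$ is its volume,
viewed as a vector of dimension one. For $j<h$, the profile of a $j$-collection
$\A$ is indexed by $\T_{j+1}$. Its entry $t$ is the volume of the $(j+1)$-blocks
of type $t$ inside $\A$, divided by $s_j$. Profiles are additive, and
$\|\sigma(\A)\|_1=\vol(\A)/s_j$.

\item The \emph{shape} of a $j$-block $X$ is the vector
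$\sigma(X)/\|\sigma(X)\|_1$, with every entry rounded down to a multiple of
$\eps_j/(4d)$, where $d$ is the dimension. The rounding error is at most
$\eps_j/4$ in the $\ell_1$ norm. Let $D_j$ be the number of such grid vectors in
$[0,1]^d$, and set
\[
\delta_j=\min\Bigl\{\frac\eta2,\ \frac{\eps_j}{16D_j}\Bigr\},
\qquad\eps_{j-1}=\delta_j^2.
\]

\item A $j$-block is \emph{small} if its size is at most $\delta_j$, and
\emph{big} otherwise. The type of a small block is its shape. The type of a big
block of size $z$ is the pair of its shape and $\lceil z/\delta_j^3\rceil$.
\end{itemize}
All these parameters depend only on $h$ and $\eps$, and $\eps_j\le\eps$ for all
$j$.

The \emph{amount} of type $t$ in a $j$-collection is the number of its blocks of
type $t$ if $t$ is big, and their total size if $t$ is small. For a level-$j$
node $\nu$, let $\A^*(\nu)$ consist of the $j$-blocks of $\N^*$ that $\varphi^*$
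places below $\nu$. The \emph{pattern} of $\nu$ is a vector $\pi$ indexed by
$\T_j$. If the amount of $t$ in $\A^*(\nu)$ is $a$, then
\[
\pi_t=
\begin{cases}
a&\text{if $t$ is big,}\\
\delta_j\,(\lceil a/\delta_j\rceil+1)&\text{if $t$ is small.}
\end{cases}
\]
Let $\Pi_j$ be the set of patterns of the level-$j$ nodes. There are only
constantly many possible patterns. So \PACK\ can try all candidates for
$\Pi_1,\dots,\Pi_h$, discard the runs that fail or exceed the claimed load, and
return the cheapest remaining placement. We analyze the run with the correct
sets.

A list of patterns from $\Pi_j$, possibly with repetitions, \emph{covers} a
$j$-collection if, for each type $t$, their entries $t$ sum to at least the
amount of $t$. A shortest covering list can be found in polynomial time by
enumerating the multiplicities of the patterns.

\subsubsection{Stage 1: Computing a Nest}

A nest is \emph{admissible} if its blocks induce subtrees and, for each
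$j\in[h]$,
\begin{enumerate}
\item every $j$-block has volume at most $s_j$, and
\item the $j$-blocks inside any $(j-1)$-block are covered by $\Delta_j$ patterns
from $\Pi_j$.
\end{enumerate}
The nest $\N^*$ is admissible: a $(j-1)$-block of $\N^*$ lies below one
level-$(j-1)$ node, and the patterns of that node's children cover its
$j$-blocks. \PACK\ computes an admissible nest $\N$ of minimum cost. Hence $\N$
costs at most $\OPT$.

\begin{lemma}
An admissible nest of minimum cost can be found in polynomial time.
\end{lemma}

\begin{proof}
A nest with connected blocks is given by assigning a level from
$[h]\cup\{\infty\}$ to each edge. Its $j$-blocks are the components left after
deleting the edges of level at most $j$.

We root the tree and use dynamic programming, attaching one child subtree at a
time. In a partial solution with top vertex $v$, the blocks containing $v$ are
\emph{open} and all others are \emph{closed}. The state stores the volume of the
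open $h$-block. For each $j\in[h]$ and $t\in\T_j$, it also stores the number and
the total volume of the closed $j$-blocks of type $t$ inside the open
$(j-1)$-block. These are constantly many quantities, each with polynomially many
values. For every state we keep a cheapest partial solution.

To attach a child by an edge of level $i$, we close the open blocks of the child
at levels $h,h-1,\dots,i$, in this order. Nothing is closed if $i=\infty$. When
a $j$-block is closed, the state determines its volume, its type, and whether it
meets the admissibility conditions. If it does, we clear the entries that
describe its interior and count it in the entries of level $j$. Then we add the
states of the child and of $v$, and pay for the edge. At the root we close all
blocks of positive level and test the second condition for the $0$-block.
\end{proof}

\subsubsection{Stage 2: Assigning Blocks to Nodes}

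A $j$-collection of $\N$ is \emph{good} if there is a pattern $\pi\in\Pi_j$ such
that the amount of every big type $t$ is at most $\pi_t$, and the amount of
every small type $t$ is at most $\pi_t+\delta_j$.

A collection covered by $m$ patterns can be split into $m$ good collections, one
for each pattern $\pi$ on the list. For a big type $t$, we give $\pi$ up to
$\pi_t$ blocks. For a small type $t$, we give it blocks until their total size
reaches $\pi_t$ or none are left.

\PACK\ works top-down. By admissibility, it can split the $1$-blocks into
$\Delta_1$ good collections, and it gives one to each level-$1$ node. At a
level-$j$ node with $j<h$, it takes each good collection received and splits its
$(j+1)$-blocks into good collections, using a shortest covering list. It then
passes these to the children, as described in Sections~\ref{sec:spare}
and~\ref{sec:given}. Blocks are never divided among nodes of their own level, so
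the placement respects $\N$ and costs at most $\OPT$.

\subsection{Analysis: Structural Properties}

For a vector $x$, let $x^+$ be its entrywise positive part.

\begin{lemma}
\label{lem:profile}
Let $\A$ be a $j$-collection that is good because of the pattern of a node
$\nu$, and let $\A^*=\A^*(\nu)$. Then
$\|(\sigma(\A)-\sigma(\A^*))^+\|_1\le\eps_j$. In particular,
$\vol(\A)\le(1+\eps)s_j$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_j$. Let $x_t$ and $y_t$ be the total sizes of the blocks of
type $t$ in $\A$ and $\A^*$. Note that $\sum_ty_t\le1$.

For a small type, $x_t\le y_t+3\delta$. For a big type, $\A$ has at most as many
blocks as $\A^*$, and any two of these blocks differ in size by at most
$\delta^3$. Since $\A^*$ has at most $1/\delta$ big blocks,
\[
\sum_t(x_t-y_t)^+\le\delta^2+3\delta D_j\le\eps_j/4.
\]
In particular, $\sum_tx_t\le2$. Let $u_t$ be the shape of type $t$, so that
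$u_t\ge0$ and $\|u_t\|_1\le1$. By the definition of shapes,
\[
\Bigl\|\sigma(\A)-\sum_tx_tu_t\Bigr\|_1\le\frac{\eps_j}{2},
\qquad
\Bigl\|\sigma(\A^*)-\sum_ty_tu_t\Bigr\|_1\le\frac{\eps_j}{4}.
\]
The positive part of $\sum_t(x_t-y_t)u_t$ has norm at most $\eps_j/4$. Adding
the three bounds proves the first claim. The second follows because
$\|\sigma(\A^*)\|_1\le1$.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $j<h$ and $\Delta=\Delta_{j+1}$. The $(j+1)$-blocks of a good $j$-collection
can be split into at most $\Delta+\lfloor\eta\Delta\rfloor$ good collections.
\end{lemma}

\begin{proof}
Let $\A$, $\nu$ and $\A^*$ be as in Lemma~\ref{lem:profile}, and write
$\delta=\delta_{j+1}$. For $t\in\T_{j+1}$, let $x_t$ and $y_t$ now denote the
total sizes of the $(j+1)$-blocks of type $t$ inside $\A$ and $\A^*$. Since
$s_j=\Delta s_{j+1}$ and $\eps_j=\delta^2$, Lemma~\ref{lem:profile} gives
\[
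\sum_t(x_t-y_t)^+\le\delta^2\Delta.
\]
We build a covering list, starting with the patterns of the $\Delta$ children of
$\nu$. For a small type $t$, their entries sum to at least
$y_t+\delta\Delta\ge x_t$, as required.

For a big type $t$, their entries sum to the number $n_t^*$ of blocks of this
type inside $\A^*$. Suppose that $\A$ contains $n_t>n_t^*$ such blocks. Any
$n_t^*$ of them have total size at least $y_t-n_t^*\delta^3$, and each of the
others has size greater than $\delta$. Hence
\[
(n_t-n_t^*)\,\delta\le(x_t-y_t)^++n_t^*\delta^3.
\]
As $\sum_tn_t^*\le\Delta/\delta$, the number of surplus blocks over all big
types is at most $2\delta\Delta\le\eta\Delta$. Because $\N$ is admissible, each
of their types has a positive entry in some pattern of $\Pi_{j+1}$. Adding one
such pattern for each surplus block completes the list.
\end{proof}

\subsection{Analysis: Spare Nodes}
\label{sec:spare}

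\begin{theorem}
\label{thm:spare}
Fix $h$ and $\eps>0$. Let $H^+$ be obtained from $H$ by raising $\Delta_j$ to
$\lfloor(1+\eps)\Delta_j\rfloor$ for all $j\ge2$. In polynomial time one can
find a placement in $H^+$ of load at most $1+\eps$ and cost
$O(\log n)\cdot\OPT$, where $\OPT$ refers to $H$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split}, \PACK\ can give at most one good collection to each
node of $H^+$. By Lemma~\ref{lem:profile}, each leaf then gets volume at most
$1+\eps$, or $1+2\eps$ with the original demands. We run the algorithm with
$\eps/2$ in place of $\eps$.
\end{proof}

If $\Delta_2,\dots,\Delta_h$ are bounded by a constant, then $H^+=H$ for small
enough $\eps$.

\subsection{Analysis: The Given Hierarchy}
\label{sec:given}

Without spare nodes, \PACK\ spreads the good collections evenly among the
children. If a node holds at most $j\le h$ good collections, then by
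Lemma~\ref{lem:split} and $j\eta\le1$, each child gets at most $j+1$. So every
level-$j$ node gets at most $j$ good collections. We use this rule down to level
$h-2$, and show that the last two levels together add only one unit of load.

\begin{lemma}
\label{lem:last}
Let $h\ge3$. If a level-$(h-2)$ node holds at most $r=h-2$ good collections,
then their blocks can be placed below it with volume at most $(r+1)(1+4\eps)$ on
each leaf.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{h-1}$, $\Delta'=\Delta_h$ and
$e=r\lfloor\eta\Delta\rfloor$. By Lemma~\ref{lem:split}, and after adding empty
collections, we have exactly $r\Delta+e$ good $(h-1)$-collections. Call a set of
$h$-blocks a \emph{bin} if its volume is at most $1+4\eps$. It suffices to give
each of the $\Delta$ children a content that can be split into $(r+1)\Delta'$
bins.

Every good $h$-collection is a bin. So a good $(h-1)$-collection needs at most
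$\Delta'+\lfloor\eta\Delta'\rfloor$ bins by Lemma~\ref{lem:split}, and a single
$(h-1)$-block needs at most $\Delta'$ bins by admissibility. If $\eta\Delta'<1$,
we are done by giving each child at most $r+1$ good collections. Assume now that
$\eta\Delta'\ge1$.

Call an $(h-1)$-collection \emph{light} if its volume is at most
$(1+\eps)\Delta'/2$. To pack it, start with one bin for each $h$-block, and
merge two bins whenever their union is a bin. In the end, all bins but at most
one have volume above $(1+4\eps)/2$. Their number is therefore at most
\[
1+\frac{1+\eps}{1+4\eps}\,\Delta'
\le(\eta+1-\eps)\,\Delta'
\le(1-r\eta)\,\Delta'.
\]
Thus, two kinds of content fit into $(r+1)\Delta'$ bins:
\begin{enumerate}
\item at most $r+1$ single $(h-1)$-blocks;
\item $r$ good collections together with at most one light collection.
\end{enumerate}

A good $(h-1)$-collection has volume at most $(1+\eps)\Delta'$, so at most one
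of its blocks is not light by itself. Its other blocks can be grouped into at
most three light collections. Indeed, merge two groups whenever their union is
light. If four groups remained, they would form two pairs with total volume
above $(1+\eps)\Delta'$.

We break up $(r+1)e$ of the good collections in this way. This yields at most
$(r+1)e$ single blocks, which go to $e$ of the children. Exactly $r(\Delta-e)$
good collections remain, and each of the other $\Delta-e$ children gets $r$ of
them. Finally, there are at most $3(r+1)e$ light collections. Since
\[
(3r+4)\,e\le r(3r+4)\,\eta\Delta\le3h^2\eta\Delta\le\Delta,
\]
we have $3(r+1)e\le\Delta-e$. So the light collections can go to distinct
children of the second kind.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every fixed $h\ge3$ and $\eps>0$, HGP with height $h$ has an
$(O(\log n),\,h-1+\eps)$-approximation.
\end{theorem}

\begin{proof}
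By Lemma~\ref{lem:last}, \PACK\ finds a placement that respects $\N$ and has
load at most $(h-1)(1+4\eps)+\eps$ with the original demands. We run it with
$\eps/(4h)$ in place of $\eps$.
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:upper} with the bound
of~\cite{RS16} for $h\le2$ gives exact thresholds for small heights.

\begin{corollary}
Let $h\le4$ and $\beta_h=\lfloor h/2\rfloor+1$. For every $\eps>0$, HGP with
height $h$ has an $(O(\log n),\beta_h+\eps)$-approximation. Unless
$\mathrm{P}=\mathrm{NP}$, it has no $(2^{\poly(n)},\beta_h-\eps)$-approximation.
\end{corollary}

\section{Conclusion}

The capacity violation needed for hierarchical graph partitioning grows linearly
with the height, even if the cost may be exponentially far from optimal. The
obstacle lies in packing the blocks, and for fixed heights a few spare nodes
remove it. Three questions remain. For $h\ge5$, the optimal violation is only
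known to lie between $\lfloor h/2\rfloor+1$ and $h-1$. For unbounded heights, it
lies between $(\log k)^{1/3-\delta}$ and the $O(\log k)$ that follows
from~\cite{RS16}. Finally, the exponent in the running time of \PACK\ grows very
rapidly with $h$, and we do not know whether Theorem~\ref{thm:spare} extends to
unbounded heights.

\end{document}
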